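# Exact asymptotics of the number of messages that can be sent with finite energy over a Rayleigh fading channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M^*(E,\epsilon)$ be the largest number of messages that can be sent with energy $E$ and error probability $\epsilon$ over a multiple-antenna Rayleigh block-fading channel without channel state information (CSI). Yang, Durisi and Polyanskiy determined $\ln M^*$ for $\epsilon<1/2$, with a remainder of order $E^{2/3}$ up to logarithmic factors. We determine $\ln M^*$ with remainder $o(1)$ for every $\epsilon\in(0,1)$. In particular, the strong converse fails exactly when $\epsilon>1/2$. We also obtain an $o(1)$ remainder with receiver CSI when $\epsilon<1/2$.

## 1. Setting and results

### The model

In block $i$ the receiver observes
$$V_i=U_iH_i+Z_i,\qquad U_i\in\mathbb C^{n_c\times m_t},\quad H_i\in\mathbb C^{m_t\times m}.$$
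All entries of all $H_i$ and $Z_i$ are i.i.d. $\mathcal{CN}(0,1)$. The number of blocks is unlimited, there is no feedback, and every codeword satisfies $\sum_i\|U_i\|_F^2\le E$. In the *no-CSI* model the decoder sees $(V_i)$. In the *CSIR* model it also sees $(H_i)$.

We prove achievability for maximal error and converses for average error. The expansions of $M^*(E,\epsilon)$ therefore hold under either criterion.

Put $L=mE$. Let $\Phi$ and $\phi$ be the standard normal distribution function and density, let $z=-\Phi^{-1}(\epsilon)$, and let $\gamma=0.577\ldots$ be Euler's constant. Limits are taken as $E\to\infty$ with the other parameters fixed.

### Previous results

For $\epsilon<1/2$, Yang, Durisi and Polyanskiy [1, Theorems 8 and 10] proved
$$\ln M^*=L-\left(\tfrac32zL\right)^{2/3}(\ln L)^{1/3}+O\!\left(\frac{L^{2/3}\ln\ln L}{(\ln L)^{2/3}}\right)\quad\text{(no CSI)},\tag{1}$$
$$\ln M^*=L-z\sqrt{2L}+\tfrac12\ln L+O(\sqrt{\ln L})\quad\text{(CSIR)}.\tag{2}$$
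I know of no later improvement of either expansion.

Without fading, Polyanskiy, Poor and Verdú [2] obtained (2) with remainder $O(1)$. Mulgund [3] recently found the exact optimal average error without fading by proving the weak simplex conjecture. His Gaussian comparison needs equal thresholds. It does not cover fading, where the received energies of the codewords are random and unequal.

### New results

Let $p_n$ be the density and $g_n(\epsilon)$ the $\epsilon$-quantile of the Gamma$(n,1)$ law. For $n\in m\mathbb N=\{m,2m,\dots\}$ define
$$q_n(\epsilon)=\frac Ln\,g_n(\epsilon)-n\ln\Big(1+\frac Ln\Big),\qquad q(\epsilon)=\sup_{n\in m\mathbb N}q_n(\epsilon),\qquad D_n=\frac{L}{n\,p_n(g_n(\epsilon))}.$$

**Theorem 1 (no CSI).** Fix $\epsilon\in(0,1)$. For large $E$ the supremum $q(\epsilon)$ is attained at some $n^*$, and
$$\ln M^*(E,\epsilon)=q(\epsilon)+\ln D_{n^*}-\gamma+o(1).\tag{3}$$
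This takes the following explicit forms.

**(a)** Let $\epsilon<1/2$. Let $\ell$ be the largest root of $z^2e^{3\ell+3}=4L\ell^2$, and put $n_0=Le^{-\ell-1}$ and $\omega=2(z^2-1)/(3z)$. Then
$$\begin{aligned}\ln M^*={}&L-(3\ell+1)n_0+\Big(\omega\ell-\frac z{2\ell}\Big)\sqrt{n_0}+\frac{\omega^2(3\ell+2)}9+\frac{(7-z^2)\ell}{18}\\&+\ln\frac{L}{\phi(z)\sqrt{n_0}}-\gamma+o(1).\end{aligned}$$

**(b)** Let $\epsilon=1/2$. Let $\ell$ be the largest root of $e^{2\ell+2}=3L\ell$, and put $n_0=Le^{-\ell-1}$. Then
$$\ln M^*=L-(2\ell+1)n_0+\frac{8\ell}{135}+\ln\Big(L\sqrt{2\pi/n_0}\Big)-\gamma+o(1).$$

**(c)** Let $\epsilon>1/2$. Then $c=\max_{n\in m\mathbb N}g_n(\epsilon)/n$ exists and exceeds $1$. If $n_0$ is the smallest maximizer, then
$$\ln M^*=c(L+n_0)-(n_0-1)\ln(cL)+\ln\big((n_0-1)!\big)-\gamma+o(1).$$

Thus $M^*$ itself is determined up to a factor $1+o(1)$. In (a), $3\ell n_0\sim(\frac32zL)^{2/3}(\ln L)^{1/3}$, in agreement with (1). In (b), $L-\ln M^*\sim\sqrt{\frac23L\ln L}$. In (c), the received energy per bit tends to $(\ln2)/c$, which is below $-1.59$ dB.

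**Theorem 2 (CSIR).** For $\epsilon<1/2$,
$$\ln M^*(E,\epsilon)=L-z\sqrt{2L}+\tfrac12\ln(4\pi L)+\tfrac12z^2-\gamma+o(1).$$

Theorem 1 rests on two results that hold at every energy. The *spectrum* of a codeword is the list $x=(x_k)$ of the eigenvalues of all the matrices $U_iU_i^{\mathsf H}$. The possible spectra are the sequences with $x_k\ge0$ and $\sum x_k\le E$. Each can be realized with one nonzero entry per block. Call a code *orthogonal* if its codewords occupy disjoint sets of blocks.

**Theorem 3 (orthogonal codes are optimal).** Without CSI, replacing any code by an orthogonal code with the same spectra does not increase its average maximum-likelihood error. Hence the optimal average error is independent of $m_t$ and $n_c$, for every $M$ and $E$.

**Theorem 4 (equal energies maximize every quantile).** Let $G_k$ be i.i.d. Gamma$(m,1)$. For every $E>0$, every $\epsilon\in(0,1)$ and every spectrum $x$,
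$$\mathbb P\Big[\sum_k\big(x_kG_k-m\ln(1+x_k)\big)\le q(\epsilon)\Big]\ge\epsilon .$$

In [1, Lemma 7] this extremal problem was relaxed to $m=1$ and reduced to spectra with at most three distinct nonzero values. Theorem 4 solves it: one value suffices.

## 2. Preliminaries

Throughout, $G_k\sim$ Gamma$(m,1)$, $S\sim\mathrm{Exp}(1)$, $N\sim\mathcal N(0,1)$, and $\mathcal G$ is a Gumbel variable, with $\mathbb P[\mathcal G\le y]=\exp(-e^{-y})$ and mean $\gamma$. These variables are independent.

We use the following published facts.

* **(F1)** A centred Gaussian measure $Q$ on $\mathbb R^d$ satisfies $Q(\bigcap_j K_j)\ge\prod_j Q(K_j)$ for symmetric convex sets $K_1,\dots,K_M$. This is Royen's Gaussian correlation inequality [4].
* **(F2)** Marginals and convolutions of log-concave functions are log-concave [5]. A log-concave density on $\mathbb R$ with variance $\sigma^2$ is at most $1/\sigma$ [6, Lemma 5.5].
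* **(F3)** For fixed $\epsilon$, the local limit theorem gives $\sqrt n\,p_n(g_n(\epsilon))\to\phi(z)$. The Cornish–Fisher expansion [7] is
$$g_n(\epsilon)=n-z\sqrt n+\frac{z^2-1}3+\frac{7z-z^3}{36\sqrt n}+O(1/n).$$
The median satisfies $g_n(\frac12)<n$ and $g_n(\frac12)=n-\frac13+\frac8{405n}+O(n^{-2})$ [8].

### Likelihood ratios

Let $Q$ be the law of the decoder's observation under zero input. The law $P$ under a finite-energy codeword is absolutely continuous with respect to $Q$. Write $\imath=\ln(dP/dQ)$, and let $J_x$ have the law of $\imath$ under $P$, where $x$ is the codeword's spectrum. Put $W_x=\sum_kx_kG_k$.

Without CSI, the columns of $V_i$ are i.i.d. $\mathcal{CN}(0,C_i)$ with $C_i=I+U_iU_i^{\mathsf H}$. Therefore
$$\imath=\sum_i\Big[\operatorname{tr}\big(V_i^{\mathsf H}(I-C_i^{-1})V_i\big)-m\ln\det C_i\Big],\qquad J_x=W_x-m\sum_k\ln(1+x_k).\tag{4}$$
If $x$ has $n/m$ entries equal to $L/n$, then $J_x$ has $\epsilon$-quantile $q_n(\epsilon)$, and its density there is $1/D_n$.

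With CSIR, put $W=\sum_i\|U_iH_i\|_F^2$, which has the law of $W_x$. Then
$$\imath=2\operatorname{Re}\sum_i\langle U_iH_i,V_i\rangle-W,\qquad J_x=W_x+\sqrt{2W_x}\,N.\tag{5}$$

If $x\neq0$ has finitely many nonzero entries, $J_x$ has a log-concave density in both models. For (4) this follows from (F2). For (5), $\mathbb Ee^{sJ_x}=\prod_k(1-x_ks-x_ks^2)^{-m}$ near $s=0$. Each quadratic has one positive and one negative root, so $J_x$ is again a linear combination of independent Gamma$(m,1)$ variables.

A change of measure gives
$$e^uQ[\imath>u]=\mathbb E\big[e^{u-J_x};\,J_x>u\big].\tag{6}$$
The right side is the density of $J_x-S$ at $u$. It equals $\mathbb Ef(u+S)$ when $J_x$ has density $f$.

**Lemma 5.** Let $F$ be a distribution function with log-concave density $f$. Put $t=F^{-1}(\epsilon)$, $f_0=f(t)$ and $e_0=\min(\epsilon,1-\epsilon)$. Then $f\le f_0/e_0$, and for real $y$,
$$|f(t+y)-f_0|\le \frac{f_0^2|y|}{e_0^2},\qquad |F(t+y)-\epsilon-f_0y|\le\frac{f_0^2y^2}{2e_0^2}.$$
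Moreover, for $0<\delta<e_0$,
$$F^{-1}(\epsilon+\delta)\le t+\frac{\delta}{f_0(1-\delta/e_0)}.$$

*Proof.* The function $I=f\circ F^{-1}$ is positive on $(0,1)$. It is concave, as is well known, because $I'=(\ln f)'\circ F^{-1}$. Hence $I(p)/f_0$ lies between $p/\epsilon$ and $(1-p)/(1-\epsilon)$.

This gives $f\le f_0/e_0$ and $|f-f_0|\le f_0|F-\epsilon|/e_0$. Both bounds also hold where $f=0$. Together they give the first displayed bound, and integration gives the second. The last bound follows from $(F^{-1})'=1/I$. ∎

## 3. Proof of Theorem 4

We first need a variance bound for tilted beta laws.

**Lemma 6.** Let $1\le\mu\le\nu$ and $\kappa>0$. Let $u$ and $V$ be the mean and variance of the density proportional to $s^{\mu-1}(1-s)^{\nu-1}e^{-\kappa s}$ on $(0,1)$. Put
$$\bar u=1-u,\qquad w=u\bar u,\qquad d=\mu\bar u-\nu u,\qquad \Sigma=\mu\bar u^2+\nu u^2.$$
Then $\kappa V>wd/\Sigma$.

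*Proof.* Direct expansion gives
$$\Sigma-d\bar u=\nu u,\quad \Sigma+du=\mu\bar u,\quad(\mu+\nu)\Sigma=d^2+\mu\nu,\quad\Sigma-(\mu+\nu)w=(\bar u-u)d.\tag{7}$$
Integrating the derivative of $s^\mu(1-s)^\nu e^{-\kappa s}$ over $(0,1)$ gives $d=\kappa(w-V)$. Here $w-V$ is the mean of $s(1-s)$. So $d>0$, and hence $u<\bar u$.

Define $K(u)=d/w+d/\Sigma$ and $R(\kappa)=\kappa-K(u(\kappa))$. Then $\kappa V-wd/\Sigma=wR$, so we must show $R>0$. We have $R(0)=0$. Since $u'(\kappa)=-V$, we also have $R'=1+K'V$, where
$$K'=-\frac\Sigma{w^2}-\frac{\mu+\nu}\Sigma+\frac{2d^2}{\Sigma^2}\le-\frac\Sigma{w^2}+\frac{d^2}{\Sigma^2}\le0 .$$
The last inequality uses $\Sigma\ge u^2$ and $\Sigma\ge d\bar u$.

Suppose $\kappa>0$ and $R(\kappa)\le0$. Then $V=w-d/\kappa\le w-d/K=w^2/(w+\Sigma)$. Using (7),
$$R'\ge1+\frac{K'w^2}{w+\Sigma}=\frac{w\,[\Sigma^2-(\mu+\nu)w\Sigma+2wd^2]}{\Sigma^2(w+\Sigma)}=\frac{wd\,(\mu\bar u^2-\nu u^2)}{\Sigma^2(w+\Sigma)}>0,$$
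because $\mu\bar u>\nu u$ and $\bar u>u$.

So $R'>0$ at every positive point where $R\le0$. If $R(\kappa_1)\le0$ for some $\kappa_1>0$, the minimum of $R$ on $[0,\kappa_1]$ is therefore negative and attained in the interior. At that point $R'=0$, a contradiction. ∎

We now prove Theorem 4. By truncation and the portmanteau theorem, it suffices to treat spectra of a fixed finite length. Let $t(x)$ be the $\epsilon$-quantile of $W_x$. Let $x$ maximize the continuous function
$$\Psi(x)=t(x)-m\sum_k\ln(1+x_k)$$
on $\{x\ge0,\ \sum x_k\le E\}$. We must show $\Psi(x)\le q(\epsilon)$.

Discard the zero coordinates, so that $\Psi$ is smooth near $x$. Suppose, for a contradiction, that the remaining coordinates are not all equal. Steps 1 and 2 follow the variational approach of Abbe, Huang and Telatar [9] and of [1]. Step 3 removes the remaining case.

**Step 1: there are only two values.** Let $f$ be the density of $W_x$ and put $t=t(x)$. Implicit differentiation and the identity $sp_m(s)=mp_{m+1}(s)$ give
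$$\partial_kt=\mathbb E[G_k\mid W_x=t]=m\,\mathbb Ef(t-x_kS)/f(t).$$
Thus $\partial_k\Psi=m\psi_x(x_k)$, where
$$\psi_x(y)=\frac{\mathbb Ef(t-yS)}{f(t)}-\frac1{1+y}.$$
We may move energy between coordinates or remove it. So there is $\lambda\ge0$ with $\psi_x(x_k)=\lambda$ for all $k$. Now
$$\psi_x(y)-\lambda=\frac1y\int_0^\infty\chi(s)e^{-s/y}\,ds,\qquad\chi(s)=\frac{f(t-s)}{f(t)}-(e^{-s}+\lambda).$$

The first term of $\chi$ is log-concave, and $e^{-s}+\lambda$ is log-convex. Hence $\{\chi>0\}$ is an interval. It is bounded because $\chi<0$ on $(t,\infty)$. It has positive length because the integral vanishes at $y=x_k$. Call its endpoints $s_1<s_2$, and put
$$\Lambda(\theta)=\int_0^\infty\chi(s)e^{\theta(s_2-s)}ds,\qquad\theta>0.$$
Then
$$\big(e^{(s_1-s_2)\theta}\Lambda'(\theta)\big)'=\int_0^\infty\chi(s)(s_1-s)(s_2-s)e^{\theta(s_1-s)}ds<0 .$$
So $\Lambda'$ has at most one zero and is negative after it. We have $\psi_x(y)-\lambda=y^{-1}e^{-s_2/y}\Lambda(1/y)$. By Rolle's theorem, the coordinates of $x$ take exactly two values $a<b$, and $\psi_x'(a)>0$.

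**Step 2: the value $a$ occurs once.** Otherwise replace two copies of $a$ by $a+\tau$ and $a-\tau$, obtaining $x(\tau)$. Then
$$\frac{d}{d\tau}\Psi(x(\tau))=m\big[\psi_{x(\tau)}(a+\tau)-\psi_{x(\tau)}(a-\tau)\big]=2m\psi_x'(a)\tau+o(\tau).$$
This is positive for small $\tau>0$, contradicting maximality.

**Step 3: two values are impossible.** We now have $W_x=aX+bY$, with independent $X\sim$ Gamma$(\mu,1)$ and $Y\sim$ Gamma$(\nu,1)$, where $\mu=m\le\nu$. Also
$$\Psi=t-\mu\ln(1+a)-\nu\ln(1+b).$$
Put $A=t/a$, $B=t/b$ and $\kappa=A-B>0$. Given $W_x=t$, the variable $aX/t$ has the law in Lemma 6, whose notation we adopt. Thus $\partial_at=uA$ and $\partial_bt=\bar uB$.

Write $\alpha=1/(1+a)$ and $\beta=1/(1+b)$. Stationarity says
$$uA/\mu=\alpha+\lambda,\qquad\bar uB/\nu=\beta+\lambda.\tag{8}$$
Since $\lambda\ge0$,
$$\rho:=\frac{\nu ub}{\mu\bar ua}=\frac{\alpha+\lambda}{\beta+\lambda}\in\Big(1,\frac\alpha\beta\Big].$$

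Move along the line $\dot a=1/\mu$, $\dot b=-1/\nu$, which preserves the energy. Put
$$\Delta=\frac{\dot a}a-\frac{\dot b}b=\frac1{\mu a}+\frac1{\nu b}.$$
From $\dot t=uA\dot a+\bar uB\dot b$ we get $\dot A=-\bar uA\Delta$ and $\dot B=uB\Delta$. Hence $\dot u=-V\dot\kappa=V(\bar uA+uB)\Delta$. Differentiating $\dot t$ gives
$$-\ddot t=t\Delta^2\,[\,w-V(\bar uA+uB)\,].$$
By Lemma 6, (7) and (8), the bracket is strictly less than
$$\frac w{\Sigma\kappa}\big[\Sigma(A-B)-d(\bar uA+uB)\big]=\frac{w}{\Sigma\kappa}\big[\nu uA-\mu\bar uB\big]=\frac{\mu\nu w}{\Sigma\kappa}(\alpha-\beta).$$
Since $t(\alpha-\beta)/\kappa=\alpha\beta ab$, we obtain
$$-\ddot t<\alpha\beta\,\frac{\mu\nu w\,ab}\Sigma\,\Delta^2.$$

By the Cauchy–Schwarz inequality,
$$\Delta^2\le\Big(\frac{\bar u}{\nu u}+\frac u{\mu\bar u}\Big)\Big(\frac{\nu u}{\bar u\mu^2a^2}+\frac{\mu\bar u}{u\nu^2b^2}\Big)=\frac\Sigma{\mu\nu w\,ab}\Big(\frac\rho\mu+\frac1{\rho\nu}\Big).$$
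The last factor increases in $\rho\ge1$, because $\mu\le\nu$. Replacing $\rho$ by $\alpha/\beta$ gives $-\ddot t<\alpha^2/\mu+\beta^2/\nu$. Therefore
$$\ddot\Psi=\ddot t+\alpha^2/\mu+\beta^2/\nu>0,$$
contradicting maximality.

**Conclusion.** Either $x=0$, or $x$ has $n/m$ nonzero entries, all equal to some $a\le L/n$. In the second case $\Psi=ag_n(\epsilon)-n\ln(1+a)$, which is convex in $a$. So $\Psi\le\max\{0,q_n(\epsilon)\}$. Finally, $q(\epsilon)\ge\lim_{n\to\infty}q_n(\epsilon)=0$, so $\Psi(x)\le q(\epsilon)$ in both cases. ∎

## 4. Orthogonal codes and a sharp converse bound

Let $\imath_1,\dots,\imath_M$ be the log-likelihood ratios of the codewords. The average success probability of maximum-likelihood decoding is given by the standard identity
$$P_c=\frac1M\,\mathbb E_Q\max_je^{\imath_j}=\frac1M\int_{\mathbb R}e^u\,Q\big[\max_j\imath_j>u\big]\,du.\tag{9}$$

*Proof of Theorem 3.* By (4), each $\imath_j$ is a sum of nonnegative quadratic forms in the $V_i$, minus a finite constant. Keep the constant and only the first $r$ forms. The event that the result is at most $u$ is a symmetric convex set in finite dimension. These events decrease to $\{\imath_j\le u\}$ as $r\to\infty$. So (F1) gives
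$$Q\big[\max_j\imath_j\le u\big]\ge\prod_jQ[\imath_j\le u].\tag{10}$$
By (6), the right side depends only on the spectra. For an orthogonal code the $\imath_j$ are independent under $Q$, so equality holds. Now apply (9). ∎

With CSIR the corresponding events are half-spaces, so we need a one-sided substitute for (10). The proof compares with a shifted, truncated Gaussian; such functions are also used for centring in [3].

**Lemma 7.** There is an absolute constant $t_*$ with the following property. If $(X_1,\dots,X_M)$ is centred Gaussian with unit variances and all $t_j\ge t_*$, then
$$\mathbb P[X_j\le t_j\text{ for all }j]\ge\prod_j\Phi\big(t_j-e^{-t_j^2/4}\big).$$

*Proof.* Choose $t_*\ge1$ so that $a=e^{-t^2/4}$ satisfies $a\Phi(t-a)>\phi(t-a)$ for all $t\ge t_*$. Write $X_j=\langle e_j,Z\rangle$ with unit vectors $e_j$ and a standard Gaussian vector $Z$. Put
$$K=\{y:\langle e_j,y\rangle\le t_j\text{ for all }j\},\qquad b=\mathbb E[Z;\,Z\in K].$$

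Some $j$ satisfies $\langle e_j,b\rangle\le0$. Otherwise $K+sb\supseteq K$ for all $s>0$, whereas the derivative of $\mathbb P[Z\in K+sb]$ at $s=0$ is $-|b|^2<0$.

Fix such a $j$, and put $t=t_j$, $a=e^{-t^2/4}$ and $C=\mathbb P[Z\in K]/\Phi(t-a)>0$. Let $K'$ be the set defined by the other constraints. By (F2),
$$\mathbb P[X_j\in dy,\ Z\in K']=C\,r(y)\,\phi(y-a)\,dy$$
for a log-concave function $r$. The choice of $C$ gives $\int_{-\infty}^t(r(y)-1)\phi(y-a)\,dy=0$.

Suppose $r(y_1)>1$ for some $y_1>t$. The set $\{r\ge1\}$ is an interval that contains $y_1$ and meets $(-\infty,t]$. Hence there is a finite $y_0$ with $(y-y_0)(r(y)-1)\ge0$ for almost every $y\le t$. (If the interval is unbounded below, then $r=1$ almost everywhere on $(-\infty,t]$, and any $y_0$ works.) Therefore
$$\frac{\langle e_j,b\rangle}C=\int_{-\infty}^tyr(y)\phi(y-a)\,dy\ge\int_{-\infty}^ty\phi(y-a)\,dy=a\Phi(t-a)-\phi(t-a)>0,$$
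a contradiction.

So $r\le1$ on $(t,\infty)$, which gives $\mathbb P[Z\in K']\le C$. That is, $\mathbb P[Z\in K]\ge\Phi(t-a)\,\mathbb P[Z\in K']$. Induction on $M$ completes the proof. ∎

Put $T=S+\mathcal G$, so that $\mathbb ET=1+\gamma$.

**Proposition 8.** There is a function $\theta=\theta(v)=1+O(e^{-v/5})$ such that, for all $v$ above an absolute constant, every code in either model satisfies
$$P_c\le\theta\,\sup_x\mathbb P[J_x>v+T]+\frac{e^v+e^{v/2}}M .$$

*Proof.* We claim that for $u\ge v/2$,
$$Q\big[\max_j\imath_j\le u\big]\ge\exp\Big(-\theta\sum_jQ[\imath_j>u]\Big).\tag{11}$$
In the CSIR model, all probabilities in (11) are conditional on $(H_i)$.

Without CSI, (11) follows from (10), the bound $Q[\imath_j>u]\le e^{-v/2}$, and the inequality $1-p\ge e^{-p/(1-p)}$.

With CSIR, let $W_j$ be the received energy of codeword $j$. Codewords with $W_j=0$ have $\imath_j=0$ and can be ignored. For the others, (5) gives $\{\imath_j>u\}=\{X_j>t_j\}$. Here $(X_j)$ is conditionally centred Gaussian with unit variances, and
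$$t_j=\frac{u+W_j}{\sqrt{2W_j}}\ge\sqrt{2u}\ge\sqrt v.$$
For $t\ge1$ the normal hazard rate is at most $t+1$ on $(-\infty,t]$. Hence $1-\Phi(t-a)\le e^{a(t+1)}(1-\Phi(t))$ for $a\ge0$. When $a=e^{-t^2/4}$ and $t\ge\sqrt v$, the factor is $1+O(e^{-v/5})$. So (11) follows as before, with Lemma 7 in place of (10).

Put $y_0=e^{v-u}$. By concavity, $1-e^{-y}\le1-(1+y_0)e^{-y_0}+ye^{-y_0}$ for all $y$. Apply this to (11), and average over $(H_i)$ in the CSIR model. For $u\ge v/2$ we obtain
$$Q\big[\max_j\imath_j>u\big]\le\big[1-(1+y_0)e^{-y_0}\big]+\theta e^{-y_0}\sum_jQ[\imath_j>u].$$

Insert this in (9). The range $u<v/2$ contributes at most $e^{v/2}$ to the integral. Both terms on the right are nonnegative, so we may integrate them over all of $\mathbb R$. The first gives
$$e^v\int_0^\infty\frac{1-(1+y)e^{-y}}{y^2}\,dy=e^v.$$
For the second, note that $e^{-y_0}=\mathbb P[v+\mathcal G<u]$. By (6), a codeword with spectrum $x$ contributes $\theta\,\mathbb P[J_x-S>v+\mathcal G]$. ∎

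## 5. The maximization over $n$

**Lemma 9.** Fix $\epsilon\in(0,1)$. For large $L$ a maximizer $n^*$ exists, and the right side of (3) has the expansions in Theorem 1(a)–(c). Moreover $q(\epsilon)\ge L/2$, $D_{n^*}\to\infty$, $D_{n^*}=O(L)$, and
$$q(\epsilon+1/D_{n^*})\le q(\epsilon)+1+o(1).\tag{12}$$

*Proof.* We omit the argument $\epsilon$. By (F3), $D_n\asymp L/\sqrt n$ uniformly in $n$. Along with the expansions we prove the following property.

> **(N)** For each constant $C$, $D_n/D_{n^*}\to1$ uniformly over those $n$ with $q_n\ge q-C\sqrt{n^*}$.

**The case $\epsilon>1/2$.** By (F3), $g_n/n\to1$, and $g_n/n>1$ for large $n$. So $c>1$ is attained at finitely many $n$. All other $n$ satisfy $q_n\le c'L$ for a fixed $c'<c$. For the maximizers of $g_n/n$,
$$q_n=cL-n\ln(L/n)+o(1).$$
Hence $q_{n_0}-\sup_{n\ne n_0}q_n\to\infty$. This gives $n^*=n_0$ and (N). Substituting $p_{n_0}(cn_0)=(cn_0)^{n_0-1}e^{-cn_0}/(n_0-1)!$ gives (c).

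**The case $\epsilon\le1/2$.** Put $(\zeta,p)=(z,\frac12)$ if $\epsilon<1/2$, and $(\zeta,p)=(\frac13,1)$ if $\epsilon=1/2$. By (F3), $1-g_n/n$ is positive for every $n$ and asymptotic to $\zeta n^{-p}$. The definitions of $\ell$ and $n_0$ say
$$\ell=\ln(L/n_0)-1=p\zeta Ln_0^{-p-1}.\tag{13}$$
In particular $\ell\sim\frac p{p+1}\ln L$ and $n_0\asymp(L/\ell)^{1/(p+1)}$.

We first locate the maximizer. We have
$$L-q_n=L(1-g_n/n)+n\ln(1+L/n).$$
For $n=\tau n_0$, this divided by $n_0\ell$ tends to $\tau^{-p}/p+\tau$, uniformly for $\tau$ in compact subsets of $(0,\infty)$. The limit has its unique minimum at $\tau=1$.

Small $\tau$ is excluded because the first term is always at least a positive constant times $\tau^{-p}n_0\ell$. Large $\tau$ is excluded because the second term increases in $n$. So the supremum is attained, and $q_n\ge q-o(n_0\ell)$ forces $n\sim n_0$. This proves (N) and
$$D_{n^*}\sim\frac{L}{\phi(z)\sqrt{n_0}}.\tag{14}$$

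We next evaluate the maximum. On $[n_0/2,2n_0]$, (F3) gives $q_n=L-h(n)+k(n)+o(1)$ uniformly, where
$$h(n)=\zeta Ln^{-p}+n\ln\frac Ln,\qquad k(n)=\begin{cases}\dfrac{(z^2-1)L}{3n}+\dfrac{(7z-z^3)L}{36n^{3/2}}-\dfrac{n^2}L,&\epsilon<\frac12,\\[2mm]\dfrac{8L}{405n^2},&\epsilon=\frac12.\end{cases}$$
The omitted terms are $O(L/n^2+n^3/L^2)$ in the first case and $O(L/n^3+n^2/L)$ in the second. Both tend to zero.

Treat $n$ as a real variable. By (13),
$$h(n_0)=\big((1+1/p)\ell+1\big)n_0,\qquad h'(n_0)=0,\qquad h''(n_0)=\frac{(p+1)\ell-1}{n_0}.$$
On the whole interval,
$$h''\asymp\ell/n_0,\qquad h'''=O(\ell/n_0^2),\qquad k'=O(\ell/\sqrt{n_0}),\qquad k''=O(\ell/n_0^{3/2}).$$
So $k-h$ is concave there, and its maximizer is $n_0+O(\sqrt{n_0})$. Rounding to a multiple of $m$ costs $O(\ell/n_0)$. Taylor's formula, whose remainder is $O(\ell/\sqrt{n_0})$, gives
$$q=L-h(n_0)+k(n_0)+\frac{k'(n_0)^2}{2h''(n_0)}+o(1).$$

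If $\epsilon=1/2$, then $k(n_0)=8\ell/135$ and $k'(n_0)=O(\ell/n_0)$. With (14) this gives (b).

If $\epsilon<1/2$, then $Ln_0^{-3/2}=2\ell/z$. Hence
$$k(n_0)=\Big(\omega\ell-\frac z{2\ell}\Big)\sqrt{n_0}+\frac{(7-z^2)\ell}{18},$$
$$\frac{k'(n_0)^2}{2h''(n_0)}=\frac{\big(\omega\ell+z/\ell+O(\ell/\sqrt{n_0})\big)^2}{3\ell-2}=\frac{\omega^2(3\ell+2)}9+o(1).$$
With (14) this gives (a). The stated bounds on $q$ and $D_{n^*}$ follow from these formulas in all three cases.

**Proof of (12).** Put $\delta=1/D_{n^*}$. Lemma 5 gives, for every $n$,
$$q_n(\epsilon+\delta)\le q_n(\epsilon)+\frac{D_n/D_{n^*}}{1-\delta/e_0}.$$
The last term is at most $C\sqrt{n^*}$ for some constant $C$. If $q_n<q-C\sqrt{n^*}$, the right side is at most $q$. Otherwise (N) bounds it by $q+1+o(1)$. ∎

## 6. Proofs of Theorems 1 and 2

We treat the two models together. Set
$$(q,D)=\big(q(\epsilon),\,D_{n^*}\big)\ \text{ without CSI},\qquad(q,D)=\Big(L-z\sqrt{2L},\ \frac{\sqrt{2L}}{\phi(z)}\Big)\ \text{ with CSIR}.$$
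By Lemma 9, it remains to prove $\ln M^*=q+\ln D-\gamma+o(1)$ in both cases. Fix $\xi>0$ and put $\delta=1/D$.

For CSIR only, we use two results of [1].

* **(Y1)** [1, Theorem 9]. A code of energy $L$ and error $\epsilon'$ for the unit-noise complex AWGN channel yields CSIR codes of the same size, with energy $E$ and error at most any prescribed number greater than $\epsilon'$.
* **(Y2)** [1, Lemma 17]. For every spectrum $x$ and all $a,b>0$, we have $\mathbb P[a(W_x-\mathbb EW_x)\le N-b]\ge\Phi(-b)$.

### Achievability

Let $M=\lceil De^{q-\gamma-\xi}\rceil$. Without CSI, use the orthogonal code in which every codeword has $n^*/m$ entries of energy $L/n^*$, one per block. This is the construction of Verdú [10], also used in [1]. With CSIR, use an orthogonal code of energy $L$ on the AWGN channel. By (Y1) it suffices there to obtain an error strictly below $\epsilon$.

In both cases, the log-likelihood ratio of the transmitted codeword has a log-concave density $f$ and a distribution function $F$, with $F(q)=\epsilon$ and $f(q)=1/D$. The other $M-1$ ratios are independent of it and of each other. By (6) their tail is $\beta(u)=e^{-u}\,\mathbb Ef(u+S)$. Lemma 5 gives, for each $y$,
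$$(M-1)\beta(q+y)\to e^{-y-\gamma-\xi},\qquad(M-1)\beta(q+y)\le e^{-y}/e_0 .$$
So their maximum $R$ satisfies $R-q\to\mathcal G-\gamma-\xi$ in law, with uniformly exponential upper tails.

Choose $K$ so large that $\mathbb E\max(\mathcal G-\gamma-\xi,-K)<0$, and put $Y=\max(R-q,-K)$. Then $\mathbb EY^2$ is bounded and $\mathbb EY$ has a negative limit. By Lemma 5, the maximum-likelihood error of each message is at most
$$\mathbb EF(q+Y)\le\epsilon+\frac{\mathbb EY}D+O(D^{-2}),$$
which is less than $\epsilon$ for large $L$. Hence $\ln M^*\ge q+\ln D-\gamma-\xi$ for large $L$.

### Converse

**Step 1: a bound on quantiles.** We claim there is $q^+=q+1+o(1)$ such that the $(\epsilon+\delta)$-quantile of every $J_x$ is at most $q^+$. Without CSI, this is Theorem 4 combined with (12).

With CSIR, put $b=-\Phi^{-1}(\epsilon+\delta)$ and $q^+=L-b\sqrt{2L}$. Both are positive for large $L$, and $q^+=q+1+o(1)$ by Taylor's formula. By (5), $J_x\le q^+$ if and only if $W_x\le\Omega(N)$, where
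$$\Omega(y)=\Big(\sqrt{q^++y^2/2}-y/\sqrt2\Big)^2.$$
The function being squared is positive, strictly decreasing and convex, so $\Omega$ is too. Also $\Omega(-b)=L\ge\mathbb EW_x$. With $s=-\Omega'(-b)>0$, the tangent line gives $\Omega(y)\ge\mathbb EW_x-s(y+b)$. By (Y2) and the symmetry of $N$,
$$\mathbb P[J_x\le q^+]\ge\mathbb P\big[(W_x-\mathbb EW_x)/s\le-N-b\big]\ge\epsilon+\delta .$$

**Step 2: adding $T$.** Put $v=q^+-\mathbb ET+\xi=q-\gamma+\xi+o(1)$. We show that, for large $L$,
$$\sup_x\mathbb P[J_x>v+T]\le1-\epsilon-\delta.\tag{15}$$
By truncation it suffices to consider finite spectra. Let $\sigma^2=\operatorname{Var}J_x$. If $x\ne0$, let $f_0$ be the density of $J_x$ at its $(\epsilon+\delta)$-quantile. Then $f_0\le1/\sigma$ by (F2).

Apply Lemma 5 at level $\epsilon+\delta$ with $y=T-\mathbb ET+\xi$, and take expectations. Together with Step 1 this gives
$$\mathbb P[J_x\le v+T]\ge\epsilon+\delta+f_0\xi-Cf_0^2,$$
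where $C$ depends only on $\epsilon$ and $\xi$. This proves the bound in (15) whenever $\sigma\ge C/\xi$.

For the remaining spectra, note that $\mathbb EJ_x\le\sigma^2/2$ in both models. Without CSI this follows from $y-\ln(1+y)\le y^2/2$. With CSIR it follows from $\sigma^2\ge2\,\mathbb EW_x$. So the mean of $J_x$ is bounded above and its variance is bounded. Since $v\to\infty$, Chebyshev's inequality gives $\mathbb P[J_x>v+T]\to0$ uniformly over these spectra. This proves (15).

**Step 3: conclusion.** By Proposition 8 and (15), a code with average error at most $\epsilon$ satisfies
$$1-\epsilon\le\theta(1-\epsilon-\delta)+\frac{e^v+e^{v/2}}M.$$
Since $q\ge L/2$ and $D=O(L)$, we have $\theta-1=o(\delta)$. Hence $M\le(1+o(1))De^v$, that is,
$$\ln M\le q+\ln D-\gamma+\xi+o(1).$$
Since $\xi>0$ was arbitrary, Theorems 1 and 2 follow. ∎
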